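\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremstar}{Theorem}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shJ}{\mathcal{J}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
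\newcommand{\shR}{\mathcal{R}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\shZ}{\mathcal{Z}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\foa}{\mathfrak{a}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\cSec}{\mathbf{Sec}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\hpd}{\natural}
\newcommand{\tJ}{\widetilde{\shJ}}
\newcommand{\hJ}{\widehat{\shJ}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step $#1$.}}

\title{Categorical duality for arbitrary joins and secant varieties}
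\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Jiang and Leung proved that homological projective duality (HPD) takes the categorical join of two Lefschetz varieties to the fiber product of their duals, when the varieties meet in the expected dimension. We remove this hypothesis, for any number of varieties and compatibly with permutations. With derived blow-ups the duality holds verbatim, but the join may then be singular and have the wrong support. We therefore also construct a smooth and proper join, supported on the classical join. Its dual, for a mild generalization of Lefschetz decompositions, is a weakly crepant categorical resolution of the derived fiber product. Up to constant components this is an ordinary HPD pair. Taking all the varieties equal, we obtain smooth categorical secant varieties of every order and determine their duals, which addresses a problem of Kuznetsov and Perry.
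\end{abstract}

\maketitle

\section{Introduction}

The annihilator of a sum of linear subspaces is the intersection of their annihilators. Jiang and Leung \cite{JL} found a nonlinear form of this fact within Kuznetsov's \emph{homological projective duality} $X\mapsto X^\hpd$ \cite{K07}. They defined a categorical join $X_1\star X_2$ of Lefschetz varieties $X_1,X_2\to\PP(V)$ and proved that
\begin{equation}\label{eq:JL}
(X_1\star X_2)^\hpd\simeq X_1^\hpd\times_{\PP(V^\vee)}X_2^\hpd
\end{equation}
if $X_1\times_{\PP(V)}X_2$ has the expected dimension.

This hypothesis rules out the most studied join, that of a proper subvariety with itself. It also rules out varieties which meet although their dimensions do not force them to. In this paper we determine what happens without it.

\begin{theoremstar}[HPD for arbitrary joins]
For any number of Lefschetz varieties, meeting in any way, the derived join is HPD to the derived fiber product of the duals. If the classical join is not a point, it has a smooth categorical model which is dual to a weakly crepant categorical resolution of this fiber product. (See the Main theorem in \S\ref{sec:intro:joins}.)
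\end{theoremstar}

\subsection{Classical projective geometry}\label{sec:intro:classical}
Let $X_1,\dots,X_n\to\PP(V)$, $n\ge2$, be morphisms from smooth projective varieties, and write $\Pd=\PP(V^\vee)$. For $x_k\in X_k$ let $\hat x_k\in V$ represent its image. The \emph{join} $X_1*\cdots*X_n$ is the closure of the set of points $[\sum t_k\hat x_k]$. The join of $n$ copies of $X$ is the \emph{secant variety} $\Sec^nX$. The join is parametrized by the \emph{abstract join}
$$P=\PP_{X_1\times\cdots\times X_n}\big(\sO(-H_1)\oplus\cdots\oplus\sO(-H_n)\big),$$
where $H_k$ is the hyperplane class on $X_k$. The parametrization $P\dashrightarrow\PP(V)$ has a base point at each linear relation $\sum t_k\hat x_k=0$.

A hyperplane $\xi$ is \emph{tangent} to $X_k$ at $x_k$ if the pullback of its equation vanishes to order at least two there. Such hyperplanes form the dual variety $X_k^\vee$. Define
$$\Sigma=\left\{\xi\in\Pd\ \left|\ \begin{aligned}&\text{there are $x_k\in X_k$ lying over $\xi$, and a nontrivial relation}\\&\text{$\textstyle\sum t_k\hat x_k=0$, with $\xi$ tangent to $X_k$ at $x_k$ whenever $t_k\ne0$}\end{aligned}\right.\right\}.$$
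It lies in $\bigcup X_k^\vee$, so $\Sigma\neq\Pd$ by Bertini's theorem. For $n=2$ it is empty exactly when $X_1$ and $X_2$ are transversal. For secant varieties $\Sigma=X^\vee$.

\subsection{Homological projective duality}
A \emph{Lefschetz decomposition} of a $\PP(V)$-linear category is a semiorthogonal decomposition $\shA=\langle\shA_0,\shA_1(1),\dots,\shA_{m-1}(m-1)\rangle$ with $\shA_0\supset\shA_1\supset\cdots$. It splits the universal hyperplane section of $\shA$ into constant families over $\Pd$ and one further component, the \emph{HPD category} $\shA^\hpd$.

This splitting uses only one property: each component after $\shA_0$, twisted by $\sO(-1)$, lies in the span of the preceding ones. We call a decomposition with this property a \emph{weak Lefschetz decomposition}, and define $\shA^\hpd$ for it by the usual formula (\S\ref{sec:lef}).

\subsection{Categorical joins}\label{sec:intro:joins}
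Categorical joins are due to Kuznetsov and Perry \cite{KP}, who worked with varieties in complementary subspaces. In an appendix they also treat disjoint varieties in one projective space. Jiang and Leung allowed intersections of the expected dimension, using their refined blow-up \cite{JLb}, and they treated $n$ factors when all partial intersections are smooth of the expected dimension \cite[Thms.~4.1, 4.5]{JL}. They remarked, without proof, that derived intersections should remove the hypothesis on dimensions.

We carry out this suggestion for $n$ factors at once, and call the result the \emph{derived join} $X_1\star\cdots\star X_n$. It is not yet a good model of the classical join. For instance, the derived join of a curve in $\PP^{100}$ with itself is singular and is supported on all of $\PP^{100}$ (Rmk.~\ref{rmk:support}). Our main construction is a second category, the \emph{smooth join} $\tJ(X_1,\dots,X_n)$. It lives on a smooth projective birational model of $P$.

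\begin{mainthm}[See Thms.~\ref{thm:derived}, \ref{thm:smooth}, \ref{thm:honest}, \ref{thm:equiv}]
Let $X_1,\dots,X_n\to\PP(V)$, $n\ge 2$, be arbitrary Lefschetz varieties. In $(2)$ and $(3)$, assume that their classical join is not a point.
\begin{enumerate}
\item The derived join is a moderate Lefschetz category, and
$$(X_1\star\cdots\star X_n)^\hpd\simeq X_1^\hpd\times_{\Pd}\cdots\times_{\Pd}X_n^\hpd,$$
where the fiber product is derived. Here the $X_k$ may be noncommutative.
\item The smooth join is a smooth and proper category with support $X_1*\cdots*X_n$. It has a weak Lefschetz decomposition whose HPD category $\shR$ is a weakly crepant categorical resolution of $X_1^\hpd\times_{\Pd}\cdots\times_{\Pd}X_n^\hpd$. This resolution is an equivalence over $\Pd\setminus\Sigma$.
\item The category $\shR$ is also the HPD category of a smooth and proper moderate Lefschetz category in the ordinary sense. That category contains the derived join, and agrees with the smooth join up to constant components.
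\item All these statements hold equivariantly for any group of permutations of equal factors.
\end{enumerate}
\end{mainthm}

The intersections may be reducible, nonreduced and of any dimension. For $n=2$ the fiber product is singular over every point of $\Sigma$, so a resolution is unavoidable and the set $\Sigma$ in $(2)$ is optimal (Rmk.~\ref{rmk:sharp}).

\begin{example}
Let $X_1=\mathrm{Gr}(2,5)\subset\PP^9$, which is HPD to the dual Grassmannian \cite[\S6.1]{K06}, and let $X_2=g\cdot X_1$. For \emph{every} $g\in\mathrm{PGL}_{10}$, including the identity, the derived join is HPD to the derived intersection of $X_1^\vee$ and $X_2^\vee$. The smooth join is dual to a weakly crepant categorical resolution of this intersection. The case of general $g$ is \cite[Ex.~4.4]{JL}.
\end{example}

The closest earlier result to $(2)$ is due to Carocci and Tur\v{c}inovi\'c \cite[\S3.3]{CT}. They consider a linear system whose base locus is a multiple of a smooth subvariety, and show that the dual of the blow-up is a categorical resolution. They assume a bound on the length of the Lefschetz decomposition, and that the universal hyperplane has rational singularities. We need none of these conditions, and we also obtain crepancy and birationality.

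\subsection{Strategy of proof}
As in \cite{JL}, the fiber product of the duals is identified with a subcategory on the universal hyperplane $\shH_P$ of the rational map $P\dashrightarrow\PP(V)$. As in \cite{CT,JLb}, blowing up base points of $P$ modifies $\shH_P$. A single derived blow-up gives $(1)$.

For $(2)$ we need many ordinary blow-ups, and a subcategory of $D(P)$ cannot in general be blown up along a given subvariety. We first describe the relevant subcategory by conditions along the divisors $\{t_k=0\}$, each of which is the product of $X_k$ with a smaller abstract join. This answers the question in \cite[Rmk.~B.1]{JL}. We then resolve the base loci of all partial joins together, in an order which keeps these divisors products. Each exceptional divisor is again a kind of abstract join. Its Lefschetz decomposition controls one blow-up on both sides of the duality, in the manner of \cite{K08}.

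\subsection{Homological projective geometry}
Kuznetsov and Perry \cite[\S1.5]{KP} proposed categorifying secant varieties and finding their duals. Their guiding principle is that such operations should preserve smoothness. Part $(4)$ gives the following.

\begin{theoremstar}[See Cor.~\ref{cor:secant}]
Let $X\subset\PP(V)$ be a Lefschetz variety of positive dimension, and let $n\ge2$. There is a smooth and proper category $\widetilde{\cSec}{}^nX$ with support $\Sec^nX$. It has a weak Lefschetz decomposition whose HPD category is a weakly crepant categorical resolution of the relative symmetric power $\Sym^n_{\Pd}(X^\hpd)$. The resolution is an equivalence outside $X^\vee$.
\end{theoremstar}

The decomposition of the smooth join is an ordinary Lefschetz decomposition in some natural cases, but not always (Ex.~\ref{eg:clean}, \ref{eg:line}). This is the reason for stating $(3)$. We do not construct smooth joins of noncommutative varieties.

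\subsection{Conventions}
The ground field is algebraically closed of characteristic zero, $\dim V=N\ge2$, and $H'$ is the hyperplane class of $\Pd$. Varieties are irreducible, and projective bundles parametrize lines. Functors, fiber products and zero loci are derived unless we say otherwise. We write $\Perf$, $D$ and $D_{qc}$ for the categories of perfect, bounded coherent and quasi-coherent complexes, with their usual enhancements. Pullbacks of line bundles are often left implicit. We put $[n]=\{1,\dots,n\}$ and $X_I=\prod_{k\in I}X_k$ for $I\subset[n]$.

\section{Preliminaries}

\subsection{Generalities}\label{sec:gen}
Subcategories are full, triangulated and closed under direct summands. We use the following facts \cite{BK,BV} without further comment.

A semiorthogonal sequence of admissible subcategories generates an admissible subcategory. In a category with a Serre functor, both orthogonals of an admissible subcategory are admissible. This applies to $\Perf(T)$ for all proper derived schemes $T$ below, since each is the zero locus of a section of a vector bundle on a smooth projective variety. By a \emph{smooth and proper} category we mean an admissible subcategory of $D(X)$, with $X$ a smooth projective variety or, in \S\ref{sec:sec}, its quotient stack by a finite group. Such a category is saturated: cohomological functors of finite type on it are representable. In particular it is admissible in any Ext-finite category containing it.

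For an admissible subcategory $\shA\subset\Perf(T)$, let $\shA^\coh$ be the right orthogonal of ${}^\perp\shA\subset\Perf(T)$ in $D(T)$.

\begin{definition}[{\cite[\S3]{K08}}]
A \emph{categorical resolution} of $\shA$ is a smooth and proper category $\shR$ with functors $\sigma^*\colon\shA\to\shR$ and $\sigma_*\colon\shR\to\shA^\coh$ such that, naturally in $G\in\shA$ and $F\in\shR$,
$$\Hom(\sigma^*G,F)\simeq\Hom(G,\sigma_*F),\qquad G\xrightarrow{\ \sim\ }\sigma_*\sigma^*G.$$
It is \emph{weakly crepant} if also $\Hom(F,\sigma^*G)\simeq\Hom(\sigma_*F,G)$ naturally.
\end{definition}

\subsection{Linear categories and base-change}\label{sec:bc}
Let $X\to S$ be a morphism of smooth varieties and $T$ a quasi-compact separated derived scheme over $S$. An $S$-linear semiorthogonal decomposition of $D(X)$ induces decompositions of $\Perf(X\times_ST)$ and $D_{qc}(X\times_ST)$, and admissibility is preserved; see \cite[Thm.~1.2]{BFN} and \cite[\S\S2--3]{P}. For an admissible $S$-linear $\shA\subset D(X)$, the base-change $\shA_T\subset\Perf(X\times_ST)$ is generated by the objects $A\boxtimes G$ with $A\in\shA$ and $G\in\Perf(T)$. It is also the right orthogonal of $({}^\perp\shA)_T$. If $S$ is a point we write $\shA\boxtimes\Perf(T)$. The exterior product $\shA\boxtimes_S\shB$ is the intersection of the base-changes of $\shA$ and $\shB$, and likewise for more factors. It is the fiber product of noncommutative varieties used in the introduction.

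\begin{lemma}\label{lem:bc}
The categories $\shA_T$ are preserved by tensoring with $\Perf(T)$, by pullback along any $g\colon T'\to T$, and by pushforward when $g$ is proper of finite Tor-dimension. If such a $g$ is a closed embedding, a perfect complex lies in $\shA_{T'}$ if and only if its pushforward lies in $\shA_T$.
\end{lemma}
\begin{proof}
The first two claims are clear on generators. The third follows by adjunction from the description as an orthogonal. So does the last, because $g^*\Perf(T)$ generates $\Perf(T')$ when $g$ is affine.
\end{proof}

\subsection{Geometry of linear systems}\label{sec:bl}
A \emph{linear system} on a smooth projective variety $P$ is a line bundle $L$ with a nonzero section $s\in H^0(P,V\otimes L)$. Its base scheme $\Bs(s)$ is the ordinary zero scheme of $s$. Its \emph{universal hyperplane} is the divisor
$$\delta\colon\shH_P=\{(x,\xi)\mid\xi(s(x))=0\}\hookrightarrow P\times\Pd .$$
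Differentiating the equation gives
\begin{equation}\label{eq:sing}
\Sing\shH_P=\{(x,\xi)\mid s(x)=0,\ \xi\circ ds_x=0\}.
\end{equation}

Let $\Gamma\subset\Bs(s)$ be a smooth subvariety of codimension $r$ in $P$. Let $\beta\colon P'\to P$ be its blow-up, with exceptional divisor $j\colon E\hookrightarrow P'$ and projection $q\colon E\to\Gamma$. Dividing $s$ by the equation of $E$ gives a linear system $(L',s')$ on $P'$ with $L'=L(-E)$, the \emph{transform} of $(L,s)$.

Assume now that $r\ge2$, and put $\Psi_i(F)=j_*q^*F\otimes L'^{\,i}$. We keep the same letters after taking products with $\Pd$. We have
\begin{equation}\label{eq:push}
\beta_*\sO(iE)=\sO\quad(0\le i\le r-1),\qquad q_*\sO_E(iE)=0\quad(1\le i\le r-1).
\end{equation}
By Orlov's theorem \cite{O92}, the functors $\beta^*$ and $\Psi_i$ are fully faithful, and
\begin{equation}\label{eq:orlov}
\Perf(P')=\langle\beta^*\Perf(P),\Psi_0\Perf(\Gamma),\dots,\Psi_{r-2}\Perf(\Gamma)\rangle .
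\end{equation}
Since $j^!F=j^*F(E)[-1]$, this gives a criterion which is valid for any smooth blow-up:
\begin{equation}\label{eq:crit}
\begin{aligned}
F\in\beta^*\Perf(P)&\iff q_*j^*F(iE)=0\ \text{ for }1\le i\le r-1\\
&\iff\beta_*F\xrightarrow{\sim}\beta_*F(iE)\ \text{ for }1\le i\le r-1.
\end{aligned}
\end{equation}
In particular $F$ is a pullback whenever $j^*F\in q^*\Perf(\Gamma)$.

\begin{lemma}\label{lem:hyp}
Let $b\colon\shH_{P'}\to\shH_P$ be the morphism induced by $\beta$.
\begin{enumerate}
\item We have $b_*\sO=\sO$ and $\omega_b=\sO((r-2)E)$.
\item For $G\in\Perf(\shH_P)$ there is an exact triangle
$$\Psi_{-1}(G|_{\Gamma\times\Pd})(-H')\to\beta^*\delta_*G\to\delta_*b^*G.$$
\item Let $F\in D(\shH_{P'})$ satisfy $\delta_*F\in\langle\Psi_{-1}\Perf(\Gamma),\beta^*\Perf(P)\rangle\boxtimes D(\Pd)$. Then $b_*F\to b_*F(iE)$ is an isomorphism for $0\le i\le r-2$.
\item Over the smooth locus of $\shH_P$, the scheme $\shH_{P'}$ is smooth, and $b^*b_*F\to F$ is an isomorphism for every $F$ as in $(3)$.
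\end{enumerate}
\end{lemma}
\begin{proof}
The preimage of $\shH_P$ is the divisor $T=\shH_{P'}+E\times\Pd$. For $(1)$, push forward the resolution $\sO(-\shH_{P'})\to\sO$ of $\sO_{\shH_{P'}}$ using \eqref{eq:push}, and apply the adjunction formula. For $(2)$, tensor the pullback of $G$ to $T$ with
$$0\to\sO_{E\times\Pd}(-\shH_{P'})\to\sO_T\to\sO_{\shH_{P'}}\to0$$
and push forward to $P'\times\Pd$.

Claim $(3)$ can be checked after applying $\delta_*$. By \eqref{eq:push}, the map $\beta_*A\to\beta_*A(iE)$ is an isomorphism if $A$ is a pullback. If $A$ is in the image of $\Psi_{-1}$ then both sides vanish, because $1\le i+1\le r-1$.

Over the smooth locus of $\shH_P$, the morphism $b$ is the blow-up along $\Gamma\times\Pd$, which is smooth of codimension $r-1$. So $(4)$ follows from $(3)$ and the criterion \eqref{eq:crit} for $b$.
\end{proof}

\begin{remark}\label{rmk:derivedbl}
Suppose that $\shH_P$ is smooth, and take the derived base-change of all these spaces along a morphism to $P$ from a smooth projective variety. The formulas \eqref{eq:push}, Orlov's decompositions for $\beta$ and $b$, and the exact sequences in the proof all pull back. Hence the lemma remains true for perfect $F$, and in $(4)$ the map $b^*b_*F\to F$ is an isomorphism everywhere. Only the assertion of smoothness is lost.
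\end{remark}

We also need the following result of Orlov \cite[Prop.~2.10]{O06}, in the form given in \cite[Thm.~2.7]{JL}.

\begin{theorem}\label{thm:cayley}
Let $\sV$ be a vector bundle of rank $r$ on a smooth variety $S$, with a regular section whose zero locus $Z$ is smooth. Let $\shH\subset\PP(\sV^\vee)$ be the corresponding divisor in $|\sO(1)|$, and let $\iota\colon\PP(\sV^\vee|_Z)\hookrightarrow\shH$ and $\rho\colon\PP(\sV^\vee|_Z)\to Z$ be the natural maps. Then $\iota_*\rho^*$ is fully faithful, and there is an $S$-linear decomposition
$$D(\shH)=\langle\iota_*\rho^*D(Z),D(S)(1),\dots,D(S)(r-1)\rangle.$$
\end{theorem}

\subsection{Lefschetz categories and HPD}\label{sec:lef}
Let $L$ be a line bundle on $T$, and let $\shA\subset\Perf(T)$ be admissible with $\shA\otimes L=\shA$. Write $(i)$ for the twist by $L^i$. When $L$ comes from a morphism to a projective space, the condition on $\shA$ says that it is linear over that space.

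For a Lefschetz decomposition $\shA=\langle\shA_0,\shA_1(1),\dots,\shA_{m-1}(m-1)\rangle$ we require admissible components, and put $\shA_i=0$ for $i\ge m$. We call $\shA_0$ the \emph{center}, $m$ the \emph{length}, and $\foa_i=\shA_i\cap\shA_{i+1}^\perp$ the \emph{primitive components}, so that $\shA_i=\langle\foa_i,\dots,\foa_{m-1}\rangle$. Over $\PP(V)$ the decomposition is \emph{moderate} if $m<N$.

There is then also a left Lefschetz decomposition $\langle\shA_{1-m}(1-m),\dots,\shA_{-1}(-1),\shA_0\rangle$, as required of a Lefschetz category in \cite{P}. Indeed, the span $\shA^{\le i}$ of the first $i+1$ components is generated by $\shA_0,\dots,\shA_0(i)$. So it contains the admissible subcategory $\shA^{\le i-1}(1)$, whose right orthogonal $\shA_{-i}$ in $\shA^{\le i}$ lies in $\shA_0$.

\begin{definition}
A \emph{weak Lefschetz decomposition} with center $\shA_0$ is a semiorthogonal decomposition $\shA=\langle\shA_0,\shB_1,\dots,\shB_t\rangle$ into admissible subcategories such that
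$$\shB_a(-1)\subset\langle\shA_0,\shB_1,\dots,\shB_{a-1}\rangle\qquad\text{for }1\le a\le t.$$
\end{definition}

Every Lefschetz decomposition is one, with $\shB_a=\shA_a(a)$. Given a linear system $(L,s)$ on $T$ and an admissible $\shB\subset\Perf(T)$, put
$$\shD(\shB)=\{F\in\Perf(\shH_T)\mid\delta_*F\in\shB\boxtimes D(\Pd)\}.$$
For smooth $T$, the same condition defines $\shD^\coh(\shB)\subset D(\shH_T)$. If $s$ has no zeros, then $\shH_T=T\times_{\PP(V)}Q$, where $Q\subset\PP(V)\times\Pd$ is the incidence divisor. In this case the \emph{universal hyperplane} and the \emph{HPD category} of $\shA$ are
$$\shH_\shA=\shA_Q=\shD(\shA),\qquad\shA^\hpd=\shD(\shA_0).$$

\begin{lemma}\label{lem:sodH}
For a weak Lefschetz decomposition over $\PP(V)$, the functor $\delta^*$ is fully faithful on each $\shB_a\boxtimes D(\Pd)$, and there is a $\Pd$-linear decomposition into admissible subcategories
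$$\shH_\shA=\langle\shA^\hpd,\delta^*(\shB_1\boxtimes D(\Pd)),\dots,\delta^*(\shB_t\boxtimes D(\Pd))\rangle.$$
\end{lemma}
\begin{proof}
The argument of \cite{K07} applies. Take $B\in\shB_a\boxtimes D(\Pd)$ and $B'\in\shB_{a'}\boxtimes D(\Pd)$ with $a\ge a'$. Then $\Hom(B,B'(-\shH_T))=0$ in all degrees, so $\Hom(\delta^*B,\delta^*B')=\Hom(B,B')$. The images are admissible since $\delta^*$ has both adjoints. Their right orthogonal is $\shA^\hpd$ by adjunction.
\end{proof}

For a category $\shB$ over $\Pd$ with a left Lefschetz decomposition, the \emph{left HPD category} ${}^\hpd\shB$ is the left orthogonal in $\shB_Q$ of the components $\shB_{-i}(-i)\boxtimes D(\PP(V))$, $i\ge1$. The next theorem is used only for part $(3)$ of the Main theorem.

\begin{theorem}[{\cite[Thm.~6.3]{K07}, \cite[\S\S7--8]{P}}]\label{thm:HPD}
The operations $(-)^\hpd$ and ${}^\hpd(-)$ are mutually inverse between moderate Lefschetz categories over $\PP(V)$ and over $\Pd$ with admissible (right, resp.\ left) primitive components. For $i\ge0$, the component $\shA^\hpd_{-i}$ of the left Lefschetz decomposition of $\shA^\hpd$ has a semiorthogonal decomposition with pieces equivalent to $\foa_0,\dots,\foa_{N-2-i}$.
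\end{theorem}

The following mutation appears in \cite[\S3.2]{CT}.

\begin{lemma}\label{lem:mut}
Consider a blow-up as in \S\ref{sec:bl} or Rmk.~\ref{rmk:derivedbl}. Let $\shJ\subset\Perf(P)$ have a Lefschetz decomposition with respect to $L$, with components $\shJ_i$. Let $\shZ\subset\Perf(\Gamma)$ be admissible, with $\shZ\otimes L=\shZ$ and $\shJ|_\Gamma\subset\shZ$. Put
$$\shG_i=\langle\beta^*\shJ_i,\Psi_0\shZ\rangle,\qquad\shT_a=\beta^*(\shJ_{r-1+a}\otimes L^a),\qquad\shT=\langle\shT_0,\shT_1,\dots\rangle.$$
Then $\shG_0=\langle\Psi_{-1}\shZ,\beta^*\shJ_0\rangle(-E)$, and
$$\langle\beta^*\shJ,\Psi_0\shZ,\dots,\Psi_{r-2}\shZ\rangle=\langle\shG_0,\ \shG_1\otimes L',\ \dots,\ \shG_{r-2}\otimes L'^{\,r-2},\ \shT\otimes L'^{\,r-1}\rangle.$$
\end{lemma}
\begin{proof}
For $G\in\shJ$ there is a triangle $\beta^*G(-E)\to\beta^*G\to\Psi_0(G|_\Gamma)$, and $\Hom(\beta^*G(-E),\Psi_0\shZ)=0$ by \eqref{eq:push}. So for every admissible $\shB\subset\shJ$,
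\begin{equation}\label{eq:mut}
\langle\beta^*\shB,\Psi_0\shZ\rangle=\langle\Psi_0\shZ,\beta^*\shB(-E)\rangle.
\end{equation}
As $\Psi_i\shZ(-E)=\Psi_{i+1}\shZ$, this gives the first claim. For the second, take $i=0,\dots,r-2$ in turn, and use the twist of \eqref{eq:mut} by $\sO(-iE)$ to move $\Psi_i\shZ$ to the left of the components coming from $\shJ_{i+1},\shJ_{i+2},\dots$.
\end{proof}

\subsection{The $n$-HPD category}\label{sec:nHPD}
From now on $n\ge2$, the $X_k\to\PP(V)$ are smooth projective varieties, and $\shA^{(k)}\subset D(X_k)$ are Lefschetz categories of lengths $m_k$, not necessarily moderate. For $I\subset[n]$, let $\shA^I$ and $\shA_0^I$ be the exterior products in $D(X_I)$ of the $\shA^{(k)}$ and of their centers.

The derived scheme $\shH(X_1,\dots,X_n)=\shH_{X_1}\times_{\Pd}\cdots\times_{\Pd}\shH_{X_n}$ is the zero locus of a section of $\bigoplus\sO(H_k+H')$ on $X_{[n]}\times\Pd$. We denote its embedding again by $\delta$, and put
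$$\shC=\shA^{(1),\hpd}\boxtimes_{\Pd}\cdots\boxtimes_{\Pd}\shA^{(n),\hpd}\subset\Perf(\shH(X_1,\dots,X_n)).$$
The next lemma says that $\shC$ is the derived form of the $n$-HPD category of \cite{JL}.

\begin{lemma}\label{lem:nHPD}
A perfect (resp.\ bounded coherent) complex $F$ lies in $\shC$ (resp.\ $\shC^\coh$) if and only if $\delta_*F\in\shA_0^{[n]}\boxtimes D(\Pd)$.
\end{lemma}
\begin{proof}
By Lem.~\ref{lem:sodH}, the left orthogonal of $\shA^{(k),\hpd}$ in $D(\shH_{X_k})$ is generated by restrictions from ${}^\perp\shA^{(k)}_0\boxtimes D(\Pd)$, the orthogonal being taken in $D(X_k)$. Perfect complexes on the fiber product of the other factors are generated by restrictions from $X_{[n]\setminus k}\times\Pd$. Hence ${}^\perp\shC$ is generated by the categories $\delta^*({}^\perp\shA^{(k)}_0\boxtimes D(X_{[n]\setminus k}\times\Pd))$, $k\in[n]$. Now use adjunction.
\end{proof}

\section{Categorical joins}

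\subsection{Classical joins}\label{sec:classical}
For nonempty $J\subset[n]$ let $P_J=\PP_{X_J}(\bigoplus_{k\in J}\sO(-H_k))$, with $L_J=\sO(1)$. Summation $\bigoplus\sO(-H_k)\to V\otimes\sO$ gives a linear system $(L_J,s_J)$. For $J=[n]$ we drop the subscript, and write $L=\sO(H)$ and $p\colon P\to X_{[n]}$.

At a base point $\sum t_k\hat x_k=0$, the image of $ds$ is spanned by all the $\hat x_k$ together with the affine tangent spaces of those $X_k$ with $t_k\ne0$. By \eqref{eq:sing}, \emph{the set $\Sigma$ of \S\ref{sec:intro:classical} is the image of $\Sing\shH_P$ in $\Pd$}. In particular it is closed.

We now isolate the structure that our blow-ups must preserve.

\begin{definition}
A \emph{join system} consists of smooth projective varieties $P_J$ with linear systems $(L_J,s_J)$, for nonempty $J\subset[n]$, and closed embeddings $P_K\times X_{J\setminus K}\hookrightarrow P_J$ for $K\subset J$, compatible with composition. Put $P_\emptyset=\emptyset$, and $Y_{J,k}=X_k\times P_{J\setminus k}\subset P_J$ for $k\in J$. We require:
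\begin{enumerate}
\item[(J1)] the $Y_{J,k}$ are divisors meeting transversally, and $\bigcap_{k\in J\setminus K}Y_{J,k}=P_K\times X_{J\setminus K}$;
\item[(J2)] the restriction of $(L_J,s_J)$ to $Y_{J,k}$ is the pullback of $(L_{J\setminus k},s_{J\setminus k})$;
\item[(J3)] the normal bundle of $Y_{J,k}$ is $\sO(-H_k)\boxtimes L_{J\setminus k}$.
\end{enumerate}
\end{definition}

The abstract joins form a join system, with $Y_{J,k}=\{t_k=0\}$. In any join system we write $Y_k=Y_{[n],k}$.

Let $C\subset\Bs(s_K)$ be a smooth subvariety of $P_K$ disjoint from all $Y_{K,k}$. The \emph{modification at $(K,C)$} blows up $P_J$ along $C\times X_{J\setminus K}$ for every $J\supset K$, and replaces $(L_J,s_J)$ by its transform. The other $P_J$ are unchanged. A \emph{resolution} is a finite sequence of modifications of the abstract joins after which no $s_J$ has zeros. Its final member for $J=[n]$ is denoted by $\tP$. This variety maps birationally to $P$, and onto $X_1*\cdots*X_n$.

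\begin{proposition}\label{prop:system}
\begin{enumerate}
\item A modification of a join system is a join system.
\item There is a resolution which is equivariant for the group of permutations of equal factors. More precisely, its modifications are grouped in rounds; the centers in a round are pairwise disjoint, and the group permutes them.
\item If $X_1*\cdots*X_n$ is not a point, then in any resolution every center in $P_{[n]}$ has codimension at least two.
\end{enumerate}
\end{proposition}

The proof is deferred to Appendix~\ref{app}.

\subsection{Categorical ruled joins}\label{sec:ruled}
We work in enough generality to cover both the abstract join and the exceptional divisors of modifications.

Let $I\subset[n]$, let $C$ be a smooth projective variety, and let $\sE$ be a vector bundle of rank $r\ge1$ on $C\times X_I$ with a surjection onto $\bigoplus_{k\in I}\sO(-H_k)$. Assume that the kernel is pulled back from $C$. Assume also that for each $k\in I$ the kernel of $\sE\to\sO(-H_k)$ is the pullback of a bundle $\sE_k$ on $C\times X_{I\setminus k}$. Then the projective bundle $q\colon\PP(\sE)\to C\times X_I$ contains divisors $Y_k=X_k\times\PP(\sE_k)$, with $\sO(Y_k)=\sO(1)\otimes\sO(-H_k)$. Define
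$$\shK=\Big\{F\in\big\langle q^*(D(C)\boxtimes\shA^I)(t)\big\rangle_{0\le t<r}\ \Big|\ F|_{Y_k}\in\shA^{(k)}_0\boxtimes D(\PP(\sE_k))\text{ for all }k\in I\Big\}.$$
We will have either $C$ a point and $\sE=\bigoplus\sO(-H_k)$, or $\shA^{(k)}=D(X_k)$ for all $k$. In the first case the ambient category is a base-change of $\shA^I$, and in the second it is $D(\PP(\sE))$. In both cases $\shK(1)=\shK$, since $\sO(1)|_{Y_k}$ comes from $\PP(\sE_k)$.

\begin{proposition}\label{prop:ruled}
The category $\shK$ is admissible. It has a Lefschetz decomposition $\shK=\langle\shK_0,\shK_1(1),\dots\rangle$ with
$$\shK_i=q^*\Big\langle D(C)\boxtimes\big(\boxtimes_{k\in I}\,\foa^{(k)}_{i_k}\big)\ \Big|\ i<r+\textstyle\sum_{k\in I}i_k\Big\rangle.$$
In particular $\shK_0=\cdots=\shK_{r-1}=q^*(D(C)\boxtimes\shA^I_0)$.
\end{proposition}

For two factors and $C$ a point, this is \cite[Thm.~3.21]{KP}. For $n$ factors the same components appear in \cite[Thm.~4.7]{JL}, from which we take the first step below.

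\begin{proof}
The $\shK_i$ are admissible and form a descending chain, and all their twists lie in $\shK$.

\step{1} For semiorthogonality we need $\Hom(\shK_i,\shK_0(-t))=0$ when $1\le t\le i$. Consider a generator of $\shK_i$ with indices $(i_k)$. If $t<r$ then $q_*\sO(-t)=0$. Otherwise $q_*\sO(-t)$ is a shift of $\det\sE\otimes\Sym^{t-r}\sE$. This bundle is filtered by exterior products of bundles on $C$ with line bundles $\sO(-\sum t_kH_k)$, where
$$t_k\ge1,\qquad\sum(t_k-1)\le t-r<\sum i_k .$$
So $1\le t_k\le i_k$ for some $k$. Then $\Hom(\foa^{(k)}_{i_k},\shA^{(k)}_0(-t_kH_k))=0$, and the K\"unneth formula gives the vanishing.

\step{2} Let $F\in\shK$ be right orthogonal to every $\shK_i(i)$. We show that $F=0$. Fix $G\in D(C)$ and $A_k\in\foa^{(k)}_{i_k}$. For $\mathbf e=(e_k)$ with $0\le e_k\le i_k$, and any integer $t$, put
$$T_{\mathbf e,t}=q^*\big(G\boxtimes(\boxtimes_kA_k(e_kH_k))\big)(t).$$
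If $e_k\ge1$, then $A_k(e_kH_k)$ is left orthogonal to $\shA_0^{(k)}$, so $\Hom(T_{\mathbf e,t}|_{Y_k},F|_{Y_k})=0$. The triangle $F(-Y_k)\to F\to F|_{Y_k}$ gives
$$\Hom(T_{\mathbf e,t},F)\simeq\Hom(T_{\mathbf e,t}(Y_k),F).$$
Twisting by $Y_k$ lowers $e_k$ by one and raises $t$ by one. Repeating this, we get
$$\Hom(T_{\mathbf e,t},F)\simeq\Hom(T_{\mathbf 0,i},F),\qquad i=t+\sum e_k.$$
If $0\le t<r$, then $0\le i<r+\sum i_k$. So $T_{\mathbf 0,i}\in\shK_i(i)$ and these groups vanish. But the objects $T_{\mathbf e,t}$ with $0\le t<r$, for all choices of $G$ and $A_k$, generate the ambient category. Hence $F=0$.
\end{proof}

For $I=[n]$ and $\PP(\sE)=P$, we call this category the \emph{categorical ruled join}, and denote it by $\shJ=\langle\shJ_0,\shJ_1(H),\dots\rangle$. Its center is $p^*\shA_0^{[n]}$, and its length is $\sum m_k$.

\subsection{Derived joins}\label{sec:derived}
Let $W=V^{\oplus n}$, and let $W_0$ be the kernel of the sum $W\to V$. The linear system $(L,s)$ is pulled back along the natural morphism $P\to\PP(W)$ from a linear system with base scheme $\PP(W_0)$. This base scheme has codimension $N$, and $\shH_{\PP(W)}$ is smooth by \eqref{eq:sing}. So Rmk.~\ref{rmk:derivedbl} applies, with $r=N$, to
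$$\beta\colon\hP=P\times_{\PP(W)}\mathrm{Bl}_{\PP(W_0)}\PP(W)\to P.$$
The center is $Z=P\times_{\PP(W)}\PP(W_0)$, and $E=Z\times\PP(V)$. There is a morphism $\hP\to\PP(V)$ with hyperplane class $h=H-E$.

The category $\shJ$ is $\PP(W)$-linear. Let $\hJ\subset\Perf(\hP)$ and $\shZ\subset\Perf(Z)$ be its base-changes. By base-change of \eqref{eq:orlov}, and with the notation of Lem.~\ref{lem:mut},
\begin{equation}\label{eq:hJ}
\hJ=\langle\shG_0,\ \shG_1(h),\ \dots,\ \shG_{N-2}((N-2)h),\ \shT((N-1)h)\rangle.
\end{equation}
Let $\hJ^{\rm amb}$ be the $\PP(V)$-linear subcategory generated by $\shT$. It is generated by the $\shT(ih)$ with $0\le i\le N-1$.

\begin{definition}
The \emph{derived join} $\shA^{(1)}\star\cdots\star\shA^{(n)}$ is the right orthogonal of $\hJ^{\rm amb}$ in $\hJ$.
\end{definition}

If $n=2$ and the intersection has the expected dimension, then $\hP$ is the ordinary blow-up. We then recover \cite[Def.~3.4]{JL} for perfect complexes, up to changing the sign of one summand of $W$.

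\begin{proposition}\label{prop:derived}
The derived join has a moderate Lefschetz decomposition
$$\shA^{(1)}\star\cdots\star\shA^{(n)}=\langle\shL_0,\shL_1(h),\dots,\shL_{N-2}((N-2)h)\rangle,\qquad\shL_i=\shG_i\cap\shT^\perp.$$
For $i\le N-3$, its $i$-th primitive component is equivalent to that of $\shJ$.
\end{proposition}
\begin{proof}
We first check that
\begin{equation}\label{eq:van}
\Hom(\shT_a(ih),\shG_0)=0\qquad\text{for }a\ge0,\ 1\le i\le N-1.
\end{equation}
There are no morphisms to $\Psi_0\shZ$, by \eqref{eq:push}. The same formulas identify morphisms to $\beta^*\shJ_0$ with $\Hom(\shJ_{N-1+a}((a+i)H),\shJ_0)$, which vanishes as $1\le a+i\le N-1+a$. By \eqref{eq:van}, each $\shL_i$ lies in the derived join.

The Koszul resolution of $\sO_Z$ involves the bundles $\sO(-iH)$ with $0\le i\le N$. It shows that restriction to $Z$ is fully faithful on each $\shJ_{N-1+a}(aH)$ with $a\ge1$, and that the images $\shZ_a\subset\shZ$ remain semiorthogonal. Hence
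$$\shM=\langle\shT_0,\Psi_0\shZ_1,\Psi_0\shZ_2,\dots\rangle\subset\shG_{N-2}$$
is admissible. For $a\ge1$ and $A\in\shJ_{N-1+a}(aH)$, the first term of the triangle
$$\beta^*A(-E)\to\beta^*A\to\Psi_0(A|_Z)$$
lies in $\shT_{a-1}(h)$. So $\shM\subset\hJ^{\rm amb}$. By \eqref{eq:van}, the same triangle shows that $\shL_i=\shG_i\cap\shM^\perp$. Thus $\shL_i$ is admissible and $\shG_i=\langle\shL_i,\shM\rangle$.

By \eqref{eq:hJ}, the categories $\shL_i(ih)$ are semiorthogonal, and together with $\hJ^{\rm amb}$ they generate $\hJ$. So they generate the derived join. Finally, for $i\le N-3$ we have $\shL_i/\shL_{i+1}\simeq\shG_i/\shG_{i+1}\simeq\shJ_i/\shJ_{i+1}$.
\end{proof}

\begin{remark}\label{rmk:support}
Let $n=2$, $\shA^{(k)}=D(X_k)$ and $m_1+m_2<N$. Then $\shT=0$, and the derived join contains $\sO_{Z\times\PP(V)}$. So it is supported on all of $\PP(V)$ as soon as $X_1$ meets $X_2$, however small the classical join is.
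\end{remark}

\subsection{Smooth joins}\label{sec:smooth}
Here we assume that $\shA^{(k)}=D(X_k)$ for all $k$, and that the classical join is not a point. For any join system, with member $P=P_{[n]}$, put
$$\shJ(P)=\{F\in D(P)\mid F|_{Y_k}\in\shA_0^{(k)}\boxtimes D(P_{[n]\setminus k})\text{ for all }k\}.$$
By (J2) we have $\shJ(P)\otimes L=\shJ(P)$. For the abstract joins this is the categorical ruled join.

Consider one modification in a resolution, at $(K,C)$. Put $I=[n]\setminus K$, so that $P$ is blown up along $\Gamma=C\times X_I$. This center has codimension $r\ge2$, and we use the notation of \S\ref{sec:bl}. We have $E=\PP(\sE)$ with $\sE=N_{\Gamma/P}\otimes L^{-1}$, and $\sO_E(1)=L'|_E$. The bundle $L|_\Gamma$ is pulled back from $C$, by (J2). By (J1) and (J3) there is an exact sequence
$$0\to N_{C/P_K}\otimes L^{-1}\to\sE\to\bigoplus_{k\in I}\sO(-H_k)\to0.$$
The kernel of $\sE\to\sO(-H_k)$ is $N_{\Gamma/Y_k}\otimes L^{-1}$, which is pulled back from $C\times X_{I\setminus k}$. The corresponding divisor of $E$ is its intersection with the strict transform $Y_k'$. So Prop.~\ref{prop:ruled} gives a category $\shK\subset D(E)$ with Lefschetz components $\shK_i$, and $\shK_1=\shK_0$ since $r\ge2$. Put
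$$\shF_i=j_*\big(\shK_i(i-2)\big)\quad(i\ge1),\qquad\text{so that}\quad\shF_1=\Psi_{-1}(D(C)\boxtimes\shA_0^I).$$

\begin{proposition}\label{prop:blowup}
Suppose that $\shJ(P)$ is admissible, with a weak Lefschetz decomposition $\langle\shJ_0,\shB_1,\dots,\shB_t\rangle$ with respect to $L$. Then $\shJ(P')$ is admissible, with a weak Lefschetz decomposition with respect to $L'$ given by
$$\shJ(P')=\langle\shJ_0',\ \beta^*\shB_1,\dots,\beta^*\shB_t,\ \shF_2,\shF_3,\dots\rangle,\qquad\shJ'_0=\langle\shF_1,\beta^*\shJ_0\rangle.$$
\end{proposition}
\begin{proof}
Write $\shJ=\shJ(P)$ and $\shJ'=\shJ(P')$.

\step{1} For $k\in K$ the divisor $Y_k$ misses $\Gamma$. For $k\in I$ the divisors $E$ and $Y_k'$ are transversal, and each of the maps
$$Y_k'\to Y_k,\qquad E\cap Y'_k\to Y_k',\qquad\Gamma\to Y_k$$
is the product of the identity of $X_k$ with a map of the other factors. Lem.~\ref{lem:bc} therefore gives
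$$j^*\shJ'\subset\shK,\qquad j_*\shK\subset\shJ',\qquad j^*\beta^*\shJ\subset\shK_0,\qquad\shJ'(E)=\shJ'.$$
It also shows that $G\in\shJ$ if and only if $\beta^*G\in\shJ'$, because pushforward along the blow-up $Y'_k\to Y_k$ is left inverse to pullback. Note further that $\sO_E(E)=\sO_E(-1)\otimes L$, and that tensoring with $L$ preserves every $\shK_i$.

\step{2} We claim that $\shF_1,\beta^*\shJ,\shF_2,\shF_3,\dots$ is a semiorthogonal sequence of admissible subcategories. For $B\in D(E)$ there is a triangle $B\to j^!j_*B\to B(E)[-1]$. Take $A\in\shK_i(i-2)$ and $B\in\shK_{i'}(i'-2)$ with $i\ge i'\ge1$. Then $\Hom(A,B(E))=0$, because $1\le i-i'+1\le i$. Hence $\Hom(j_*A,j_*B)=\Hom(A,B)$. So $\shF_i\simeq\shK_i$ is admissible, and the $\shF_i$ are semiorthogonal. Next, $\beta_*\shF_1=0$ by \eqref{eq:push}, so $\Hom(\beta^*\shJ,\shF_1)=0$. Finally $j^!\beta^*\shJ\subset\shK_0(-1)$, so $\Hom(\shF_i,\beta^*\shJ)=0$ for $i\ge2$.

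\step{3} The sequence generates $\shJ'$. Indeed, let $F\in\shJ'$ be right orthogonal to all its terms. Then $j^!F\in\shK$ is right orthogonal to $\shK_i(i-2)$ for all $i\ge1$, so $j^!F\in\shK_0(-2)$. Equivalently, $j^*F(-E)\in\shK_0$. By \eqref{eq:crit} we have $F(-E)=\beta^*G$, and $G\in\shJ$ by Step $1$. Then
$$0=\Hom(\beta^*G,F)=\Hom(G,G\otimes\beta_*\sO(E))=\Hom(G,G),$$
and so $F=0$.

\step{4} It remains to twist by $L'^{-1}$. For $i\ge2$ we have $\shF_i\otimes L'^{-1}=j_*\shK_i(i-3)\subset\shF_{i-1}$. For $B\in\shB_a$, the object $G=B\otimes L^{-1}$ lies in $\langle\shJ_0,\shB_1,\dots,\shB_{a-1}\rangle$. The object $\beta^*B\otimes L'^{-1}=\beta^*G(E)$ is an extension of $\beta^*G$ and $j_*j^*\beta^*G(E)$, and the latter lies in $\shF_1\subset\shJ_0'$. So the decomposition is weak Lefschetz.
\end{proof}

\begin{definition}
Fix a resolution, for instance the one of Prop.~\ref{prop:system}$(2)$. The \emph{smooth join} is
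$$\tJ=\tJ(X_1,\dots,X_n)=\shJ(\tP)\subset D(\tP),$$
with the weak Lefschetz decomposition obtained from Prop.~\ref{prop:ruled} by applying Prop.~\ref{prop:blowup} to each modification. Its center is denoted by $\tJ_0$.
\end{definition}

The smooth join is $\PP(V)$-linear, smooth and proper. It contains the structure sheaf of every point outside $\bigcup Y_k$. Hence its support in $\PP(V)$ is the classical join, and ${}^\perp\tJ$ is supported on $\bigcup Y_k$. In other words, $\tJ$ coincides with $D(\tP)$ away from these divisors.

\begin{example}\label{eg:clean}
Let $n=2$, and suppose that the ordinary fiber product of $X_1$ and $X_2$ over $\PP(V)$, which is $\Bs(s)$, is smooth of pure dimension $z$. Blowing it up is a resolution, with $r=\dim X_1+\dim X_2+1-z$. Apply Lem.~\ref{lem:mut} with $\shZ=D(\Bs(s))$. By Prop.~\ref{prop:blowup} and \eqref{eq:mut}, it gives a decomposition of $\tJ(-E)=\tJ$ beginning with $\shG_0=\tJ_0(-E)$. If $m_1+m_2\le r$, then $\shT=\beta^*\shJ_{r-1}\subset\shG_{r-2}$. In that case $\tJ_0$ is the center of an ordinary Lefschetz decomposition.
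\end{example}

\begin{example}\label{eg:line}
Let $X_1=X_2$ be a line, with the decomposition $\langle\sO,\sO(1)\rangle$. Then $r=2$ and $\tJ=\langle\tJ_0,\sO(H),\sO(2H),\sO(3H)\rangle$. Put $h=H-E$, and suppose that $\tJ_0$ were the center of a Lefschetz decomposition with components $\tJ_i$. An object of $\tJ_1(h)$ lies in $\langle\sO(H),\sO(2H),\sO(3H)\rangle$, and its twist by $-h$ lies in $\tJ_0$. Applying $\beta_*$ shows that it lies in $\langle\sO(H)\rangle$. Counting ranks of Grothendieck groups now forces $\tJ_1=\tJ_2=\tJ_3=\langle\sO(E)\rangle$. Then $\sO(-2h)$ has no cohomology. This is false, because $\sO(-2h)$ is the pullback of $\sO_{\PP^1}(-2)$ along a surjection. So $\tJ_0$ is not always a Lefschetz center.
\end{example}

\section{Main results}

\subsection{HPD between derived joins and intersections}
We keep the notation of \S\ref{sec:nHPD} and \S\ref{sec:derived}.

\begin{theorem}\label{thm:derived}
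For arbitrary Lefschetz categories $\shA^{(k)}\subset D(X_k)$ there is a $\Pd$-linear equivalence
$$(\shA^{(1)}\star\cdots\star\shA^{(n)})^\hpd\simeq\shC=\shA^{(1),\hpd}\boxtimes_{\Pd}\cdots\boxtimes_{\Pd}\shA^{(n),\hpd}.$$
\end{theorem}

\begin{remark}
The equivalence and its inverse are restrictions of colimit-preserving functors on $D_{qc}$ which preserve bounded coherent complexes. So the theorem also holds for the categories $(-)^\coh$, which are the ones used in \cite{JL}.
\end{remark}

\begin{proof}
\emph{Step $1$.} Following \cite{JL}, we move to the universal hyperplane of the abstract join. We claim that there are compatible $\Pd$-linear equivalences
\begin{equation}\label{eq:cayley}
\Phi\colon\shC\xrightarrow{\sim}\shD(\shJ_0),\qquad\Phi\colon\shC^\coh\xrightarrow{\sim}\shD^\coh(\shJ_0).
\end{equation}
Let $S$ be the total space of $\bigoplus\sO(H_k+H')$ over $X_{[n]}\times\Pd$. Apply Thm.~\ref{thm:cayley} to the tautological section on $S$, and base-change along the section $X_{[n]}\times\Pd\to S$ defining $\shH(X_1,\dots,X_n)$. The divisor of Thm.~\ref{thm:cayley} becomes $\shH_P\subset P\times\Pd$. Thus $\Phi=\iota_*\rho^*$ identifies $D_{qc}(\shH(X_1,\dots,X_n))$ with the category of those $F\in D_{qc}(\shH_P)$ for which $p_*\delta_*F(-iH)=0$ for $1\le i\le n-1$. This condition says that $\delta_*F$ is a pullback along $p$.

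The maps $\iota$ and $\rho$ are proper of finite Tor-dimension. So $\Phi$ and its left adjoint $\rho_*(\iota^*(-)\otimes\omega_\rho)$ preserve perfect complexes and bounded coherent complexes. Flat base-change gives $\delta_*\Phi=p^*\delta_*$. Since $\shJ_0=p^*\shA_0^{[n]}$, the claim follows from Lem.~\ref{lem:nHPD}.

\step{2} Let $b\colon\shH_{\hP}\to\shH_P$ be the natural map, and put $\hJ_0=\langle\Psi_{-1}\shZ,\beta^*\shJ_0\rangle$. We show that $b^*\colon\shD(\shJ_0)\to\shD(\hJ_0)$ is an equivalence, using Lem.~\ref{lem:hyp} in the form of Rmk.~\ref{rmk:derivedbl}. The functor is fully faithful by part $(1)$.

Let $G\in\shD(\shJ_0)$. By Lem.~\ref{lem:bc}, $G$ lies in the base-change of $\shJ$ to $\shH_{\PP(W)}$, and so $G|_{Z\times\Pd}\in\shZ\boxtimes D(\Pd)$. Part $(2)$ now gives $b^*G\in\shD(\hJ_0)$. Conversely, let $F\in\shD(\hJ_0)$. Then $F\simeq b^*b_*F$ by part $(4)$. The complex $b_*F$ is perfect, and it lies in $\shD(\shJ_0)$ because $\beta_*\hJ_0=\shJ_0$.

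By Lem.~\ref{lem:mut} we have $\shG_0=\hJ_0(-E)$. So $G\mapsto b^*G(-E)$ is an equivalence $\shD(\shJ_0)\simeq\shD(\shG_0)$.

\step{3} The HPD category of the derived join is $\shD(\shL_0)$, where $\shL_0=\shG_0\cap\shT^\perp$. We show that it equals $\shD(\shG_0)$. By Step $2$ and adjunction, it suffices to prove that for $G\in\shD(\shJ_0)$ and $a\ge0$,
$$\Hom\big(\shJ_{N-1+a}(aH)\boxtimes D(\Pd),\ \delta_*(G\otimes b_*\sO(-E))\big)=0.$$
The complex $b_*\sO(-E)$ is the pullback of the ideal sheaf of $\PP(W_0)\times\Pd$ in $\shH_{\PP(W)}$. This subvariety is cut out by a regular section of $\sU(H)$, where $\sU=\ker(V\otimes\sO_{\Pd}\to\sO(H'))$ has rank $N-1$. So $\delta_*(G\otimes b_*\sO(-E))$ is an iterated extension of shifts of the objects
$$\delta_*G\otimes\Lambda^i\sU^\vee(-iH)\in\shJ_0(-iH)\boxtimes D(\Pd),\qquad1\le i\le N-1.$$
The vanishing follows, since $1\le a+i\le N-1+a$.
\end{proof}

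\subsection{HPD between smooth joins and resolved intersections}
In this subsection the $X_k$ are Lefschetz varieties whose classical join is not a point, and a resolution is fixed.

\begin{theorem}\label{thm:smooth}
The HPD category $\shR=\tJ(X_1,\dots,X_n)^\hpd$ is a $\Pd$-linear weakly crepant categorical resolution of
$$\shC=D(X_1)^\hpd\boxtimes_{\Pd}\cdots\boxtimes_{\Pd}D(X_n)^\hpd .$$
The functor $\sigma^*\colon\shC\to\shR$ becomes an equivalence after base-change to $U=\Pd\setminus\Sigma$.
\end{theorem}

\begin{remark}\label{rmk:sharp}
For $n=2$ the set $\Sigma$ is optimal. By Lem.~\ref{lem:sodH}, the category ${}^\perp\shC$ has a decomposition with smooth and proper pieces, equivalent to $D(X_1)^\hpd\boxtimes\shA^{(2)}_i$ and $\shA^{(1)}_i\boxtimes D(\shH_{X_2})$ for $i\ge1$. These are saturated, so every object of $D(\shH(X_1,X_2))$ differs from an object of $\shC^\coh$ by a perfect complex. Over any $\xi\in\Sigma$ there is a point where the two equations of $\shH(X_1,X_2)$ have dependent differentials, and the structure sheaf of that point is not perfect. Hence $\shC^\coh$ has an object which is not perfect over any neighborhood of $\xi$. In particular $\shC$ is not saturated unless $X_1$ and $X_2$ are transversal. So without transversality, \eqref{eq:JL} cannot hold for any smooth and proper join.
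\end{remark}

\begin{proof}[Proof of Thm.~\ref{thm:smooth}]
In the first two steps we consider one modification, with the notation of Prop.~\ref{prop:blowup} and Lem.~\ref{lem:hyp}.

\step{1} We claim that
$$b_*\shD^\coh(\shJ_0')\subset\shD^\coh(\shJ_0),\qquad b^*\shD(\shJ_0)\subset\shD(\shJ_0').$$
The first inclusion holds because $\beta_*\shJ_0'=\shJ_0$. For the second, let $G\in\shD(\shJ_0)$ and $k\in I$. By (J2),
$$\shH_P\times_PY_k=X_k\times\shH_{P_{[n]\setminus k}}.$$
The restriction of $G$ to this scheme pushes forward to $(\delta_*G)|_{Y_k\times\Pd}$, which lies in $\shA_0^{(k)}\boxtimes D(P_{[n]\setminus k}\times\Pd)$. By Lem.~\ref{lem:bc}, the restriction itself lies in $\shA_0^{(k)}\boxtimes\Perf(\shH_{P_{[n]\setminus k}})$. Restricting further, and letting $k$ vary, we obtain
$$G|_{\Gamma\times\Pd}\in D(C)\boxtimes\shA_0^I\boxtimes D(\Pd).$$
So the first term of the triangle in Lem.~\ref{lem:hyp}$(2)$ lies in $\shF_1\boxtimes D(\Pd)$, and $b^*G\in\shD(\shJ_0')$.

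\step{2} Let $F\in\shD^\coh(\shJ_0')$ and $G\in\Perf(\shH_P)$. By Lem.~\ref{lem:hyp}$(1)$ and $(3)$, the canonical section of $\omega_b=\sO((r-2)E)$ induces $b_*F\simeq b_*(F\otimes\omega_b)$. Since $G$ is perfect, $b^!G=b^*G\otimes\omega_b$. Grothendieck duality then gives
\begin{equation}\label{eq:crepant}
\Hom(F,b^*G)\simeq\Hom(b_*(F\otimes\omega_b),G)\simeq\Hom(b_*F,G).
\end{equation}

\step{3} Now let $P$ be the abstract join, and let $\pi\colon\shH_{\tP}\to\shH_P$ be the composition of all the maps $b$. The variety $\shH_{\tP}$ is a projective bundle over $\tP$. So $\shR=\shD(\tJ_0)=\shD^\coh(\tJ_0)$, and this category is smooth and proper by Lem.~\ref{lem:sodH}. By Step $1$ and \eqref{eq:cayley}, we have $\Pd$-linear functors
$$\sigma^*=\pi^*\circ\Phi\colon\shC\to\shR,\qquad\sigma_*=\Phi^{-1}\circ\pi_*\colon\shR\to\shC^\coh.$$
Lem.~\ref{lem:hyp}$(1)$ gives $\pi_*\sO=\sO$, so they form a categorical resolution. By Step $1$, the isomorphism \eqref{eq:crepant} applies to each successive pushforward of an object of $\shR$. Hence the resolution is weakly crepant.

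\step{4} By \S\ref{sec:classical}, the part of $\shH_P$ over $U$ is a smooth variety. By Lem.~\ref{lem:hyp}$(4)$ and induction, the same holds for all the intermediate universal hyperplanes, and $\pi^*\pi_*F\to F$ is an isomorphism over $U$ for every $F\in\shR$. The complex $(\sigma_*F)|_U$ is perfect, because $(\pi_*F)|_U$ is. It is right orthogonal to $({}^\perp\shC)_U$, so it lies in $\shC_U$. The objects $F|_U$ generate $\shR_U$. Therefore the fully faithful functor $\sigma^*\colon\shC_U\to\shR_U$ is an equivalence.
\end{proof}

We next place $\shR$ in an ordinary HPD pair. A $\PP(V)$-linear category is \emph{constant} if it has the form $\shB\boxtimes D(\PP(V))$ with $\shB$ smooth and proper. Two $\PP(V)$-linear categories \emph{agree up to constant components} if they occur in two $\PP(V)$-linear semiorthogonal decompositions of one category, and all the other components of these decompositions are constant.

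\begin{theorem}\label{thm:honest}
There is a smooth and proper moderate Lefschetz category $\shS$ over $\PP(V)$ with $\shS^\hpd\simeq\shR$. It contains $X_1\star\cdots\star X_n$ as a full $\PP(V)$-linear subcategory, and it agrees with $\tJ$ up to constant components.
\end{theorem}
\begin{proof}
By Thms.~\ref{thm:derived} and \ref{thm:HPD}, the category $\shC$ has a moderate left Lefschetz decomposition, with components $\shC_{-i}$, such that ${}^\hpd\shC\simeq X_1\star\cdots\star X_n$. For $i\ge1$, the pieces of $\shC_{-i}$ are primitive components of the derived join of index at most $N-3$. These are smooth and proper by Prop.~\ref{prop:derived}. So the categories $\sigma^*\shC_{-i}(-i)$, $i\ge1$, form a semiorthogonal sequence of admissible subcategories of $\shR$. Their left orthogonal $\shR_0$ contains $\sigma^*\shC_0$, and hence contains $\sigma^*\shC_{-1}$. Thus
$$\shR=\langle\dots,\sigma^*\shC_{-2}(-2),\sigma^*\shC_{-1}(-1),\shR_0\rangle$$
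is a moderate left Lefschetz decomposition.

Put $\shS={}^\hpd\shR$. It is admissible in $\shR_Q$, so it is smooth and proper, and $\shS^\hpd\simeq\shR$ by Thm.~\ref{thm:HPD}. The base-change $\shC_Q\to\shR_Q$ of $\sigma^*$ is fully faithful. It takes ${}^\hpd\shC$ into ${}^\hpd\shR$, because these are the left orthogonals of corresponding components.

For the last claim, base-change $\tJ$ along the first projection $Q\times_{\Pd}Q\to\PP(V)$, and regard the result as linear over $\PP(V)$ through the second projection. By Lem.~\ref{lem:sodH}, it decomposes into $\shR_Q$ and categories $\shB_a\boxtimes D(Q)$. As $Q\to\PP(V)$ is a projective bundle, it therefore decomposes into $\shS$ and constant components. On the other hand, $Q\times_{\Pd}Q$ is the divisor of Thm.~\ref{thm:cayley} for the section of $\sO(1)\boxtimes(V\otimes\sO/\sO(-1))$ which cuts out the diagonal of $\PP(V)\times\PP(V)$. So the same category decomposes into $\tJ$ and $N-2$ copies of $\tJ\boxtimes D(\PP(V))$.
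\end{proof}

\subsection{Symmetries and categorical secant varieties}\label{sec:sec}
Let $\sfG\subset\Sn$ be a group which permutes only equal factors, that is, equal varieties over $\PP(V)$ with equal Lefschetz categories. It acts trivially on $V$. For an invariant subcategory $\shB$ of complexes on a $\sfG$-scheme $T$, let $\shB^\sfG$ be the category of complexes on the stack $[T/\sfG]$ whose underlying complex lies in $\shB$. For smooth joins we use an equivariant resolution, in the sense of Prop.~\ref{prop:system}$(2)$.

\begin{theorem}\label{thm:equiv}
The category $(\shA^{(1)}\star\cdots\star\shA^{(n)})^\sfG$ has a moderate Lefschetz decomposition with center $\shL_0^\sfG$, and $\tJ^\sfG$ has a weak Lefschetz decomposition with center $\tJ_0^\sfG$. Thms.~\ref{thm:derived}, \ref{thm:smooth} and \ref{thm:honest} hold for these categories, with $\shC^\sfG$ and $\shR^\sfG$ in place of $\shC$ and $\shR$.
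\end{theorem}
\begin{proof}
A semiorthogonal decomposition with invariant components induces one of the equivariant category, since its projection functors are equivariant (cf.\ \cite{E}). The components $\shJ_i$ of the ruled join are invariant, by the formula in Prop.~\ref{prop:ruled}. Hence so are $\shG_i$, $\shT$ and $\shL_i$.

For the smooth join, perform each round of modifications at once. The categories $\shF_i$ attached to different centers of a round have disjoint supports, and $\sfG$ permutes them. Replace them, for each $i$, by their direct sum. This gives a weak Lefschetz decomposition with the same center and with invariant components.

The condition defining an HPD category can be checked on underlying complexes, so $(\shA^\sfG)^\hpd=(\shA^\hpd)^\sfG$ in both cases. The functors in the proofs of Thms.~\ref{thm:derived} and \ref{thm:smooth} are composed of pullbacks and pushforwards along equivariant maps, and twists by equivariant line bundles. They lift to the quotient stacks, as do their units and counits, Grothendieck duality, and the canonical section of $\omega_b$ for each round. A morphism is invertible if its underlying morphism is. So both theorems hold equivariantly. The proof of Thm.~\ref{thm:honest} then applies without change.
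\end{proof}

For $n$ copies of one Lefschetz category $\shA\subset D(X)$, define the \emph{derived} and \emph{smooth secant categories} and the \emph{relative symmetric power} (cf.\ \cite{GK}) by
$$\cSec^n\shA=(\shA\star\cdots\star\shA)^{\Sn},\qquad\widetilde{\cSec}{}^nX=\tJ(X,\dots,X)^{\Sn},\qquad\Sym^n_{\Pd}(\shA^\hpd)=\shC^{\Sn}.$$
In the second definition $\shA=D(X)$.

\begin{corollary}\label{cor:secant}
For every Lefschetz category $\shA\subset D(X)$ and every $n\ge2$,
$$(\cSec^n\shA)^\hpd\simeq\Sym^n_{\Pd}(\shA^\hpd).$$
If $X\subset\PP(V)$ is a Lefschetz variety of length $m$ and positive dimension, then moreover:
\begin{enumerate}
\item The category $\widetilde{\cSec}{}^nX$ is smooth and proper, with support $\Sec^nX$. If $P/\Sn\dashrightarrow\Sec^nX$ is birational, then over a dense open subset of $\Sec^nX$ this category is the derived category of that subset.
\item Its HPD category is a weakly crepant categorical resolution of $\Sym^n_{\Pd}(D(X)^\hpd)$. The resolution is an equivalence over $\Pd\setminus X^\vee$.
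\item If $n=2$, $\tP$ is the blow-up along $\Bs(s)\simeq X$, and $2m\le\dim X+1$, then its center is an ordinary Lefschetz center.
\end{enumerate}
\end{corollary}
\begin{proof}
We apply Thm.~\ref{thm:equiv}, noting that $\Sigma=X^\vee$. Under the hypothesis in $(1)$, the divisors $Y_k$ do not dominate $\Sec^nX$. The action on $\tP$ is generically free, so $[\tP/\Sn]\to\Sec^nX$ is an isomorphism over a dense open subset which avoids their images. For $(3)$ use Ex.~\ref{eg:clean}, where now $r=\dim X+1$ and all the components are invariant.
\end{proof}

\begin{example}
Part $(3)$ applies to every $X$ with the trivial Lefschetz decomposition $\shA_0=D(X)$. It also applies to the double Veronese embedding of $\PP^{2m-1}$, which has length $m$ and is HPD to the sheaf $\mathscr{C}_0$ of even Clifford algebras on $\Pd$ \cite{K08q}. We obtain a smooth and proper Lefschetz category supported on the symmetric matrices of rank at most two. Its HPD category is a weakly crepant categorical resolution of the category of perfect modules over $(\mathscr{C}_0\otimes\mathscr{C}_0)\rtimes\mathfrak{S}_2$.
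\end{example}

\appendix
\section{Resolution of join systems}\label{app}

We use functorial resolution of marked ideals \cite[Thm.~1.3]{BM}, with marking $1$. For the ideal of $\Bs(s)$ it says the following. \emph{Any linear system on a smooth variety becomes base-point free after finitely many transforms along smooth centers, each contained in the current base scheme. The sequence of centers can be chosen compatibly with isomorphisms.} Centers of codimension one are allowed.

\begin{proof}[Proof of Prop.~\ref{prop:system}]
$(1)$ Consider the modification at $(K,C)$, and let $J\supset K$. For $k\in K$, condition (J1) gives
$$Y_{J,k}\cap(P_K\times X_{J\setminus K})=Y_{K,k}\times X_{J\setminus K}.$$
So $Y_{J,k}$ misses the center. It is unchanged, as are $P_{J\setminus k}$ and all the strata indexed by $K'\not\supset K$. If $K\subset K'\subset J$, the stratum $P_{K'}\times X_{J\setminus K'}$ contains the center, and its strict transform is $P'_{K'}\times X_{J\setminus K'}$. This defines the new embeddings.

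Near the center, choose local coordinates which include equations $t_k$ of the divisors $Y_{J,k}$, $k\in J\setminus K$, and in which the center is defined by these $t_k$ and by further coordinates $y_1,\dots,y_c$. We have $c\ge1$ because $s_K\ne0$. In the standard charts of the blow-up, the strict transforms of the $Y_{J,k}$ are distinct coordinate hyperplanes or empty, and their intersections are the strict transforms of the strata. This proves (J1).

For $k\in J\setminus K$, the exceptional divisor $E_J$ restricts on $Y'_{J,k}$ to the pullback of $E_{J\setminus k}$. The total transform of $Y_{J,k}$ is $Y'_{J,k}+E_J$. These two facts give (J2) and (J3).

\medskip
$(2)$ The $s_K$ with $|K|=1$ have no zeros. Suppose that the same holds whenever $|K|<d$, and let $|K|=d$. By (J2), $\Bs(s_K)$ is disjoint from all $Y_{K,k}$, and it remains so under transforms. So each component of each center in the functorial resolution of $(L_K,s_K)$ defines a modification. These modifications change no other $P_{K'}$ with $|K'|\le d$. Performing them for all $K$ of size $d$ completes the inductive step.

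For equivariance, treat the sets $K$ in one orbit simultaneously. Let a round consist of all components of the $i$-th centers for these $K$. By functoriality the group permutes them. The corresponding centers in any $P_J$ are pairwise disjoint. This is clear for equal $K$. For $K\ne K'$, choose $k\in K\setminus K'$; the centers for $K'$ lie in $Y_{J,k}$, while those for $K$ miss it. So the modifications of a round commute, and the group acts on the result.

\medskip
$(3)$ We show that two properties of $(P,L,s)=(P_{[n]},L_{[n]},s_{[n]})$ hold at every stage:
\begin{enumerate}
\item[(a)] $\Bs(s)$ has codimension at least two;
\item[(b)] $ds_x\ne0$ for every $x\in\Bs(s)$.
\end{enumerate}
The map $\bigoplus\sO(-H_k)\to V\otimes\sO$ on $X_{[n]}$ has rank at least one everywhere. It has rank at least two on a dense open subset, since the join is not a point. This gives (a) and (b) for the abstract join.

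Assume them before a modification. The center $\Gamma$ lies in $\Bs(s)$, so its codimension is at least two and Lem.~\ref{lem:hyp} applies. By \eqref{eq:sing}, property (b) says that $\Sing\shH_P$ contains no subvariety $\{x\}\times\Pd$. By Lem.~\ref{lem:hyp}$(4)$, the map $b$ sends $\Sing\shH_{P'}$ into $\Sing\shH_P$, so (b) holds on $P'$. The restriction $s'|_E$ is induced by $ds\colon N_{\Gamma/P}\to V\otimes L$, which is nonzero by (b). Hence $E\not\subset\Bs(s')$, and (a) holds on $P'$.
\end{proof}

\end{document}
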